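\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\tilde{O}}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\allnbr}{\mathtt{ALL\_NBR}}
\newcommand{\calN}{\mathcal{N}}

\title{Simpler Local Computation Algorithms for Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanner keeps few of the edges of a graph while lengthening each distance by a bounded factor. A Local Computation Algorithm (LCA) for spanners decides whether a given edge is kept after reading a small part of the graph.

Arviv, Chung, Levi and Pyne (RANDOM 2023) gave LCAs for $(2r-1)$-spanners with $\tO(n^{1+1/r})$ edges and $\tO(n^{1-1/r})$ probes, for $r\in\{2,3\}$. For graphs of maximum degree $\Delta$ they gave an LCA for $O(k^2)$-spanners with $\tO(n^{1+1/k})$ edges and $O(n^{2/3-(1.5-\alpha)/k}\Delta^2)$ probes, for any constant $\alpha>0$.

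We give short, self-contained proofs of these results. The common idea is to group directed edges, rather than vertices, along tours that can be followed locally. One selection rule then gives both stretch $3$ and stretch $5$. For stretch $O(k^2)$ we need no tree-partitioning procedure, no simulation of a distributed algorithm, and no probability in the stretch analysis. This construction also improves the constant $1.5$ to $5/3$ and uses neighbor probes only.
\end{abstract}

\section{Introduction}

A subgraph $H$ of a graph $G=(V,E)$ is a \emph{$t$-spanner}, or has \emph{stretch} $t$, if $d_H(u,v)\le t\cdot d_G(u,v)$ for all $u,v\in V$. It is enough to check this inequality for the edges of $G$. When $G$ is too large to read, one may still want to ask about single edges of a sparse spanner. The model of Rubinfeld et al.~\cite{RTVX11} and Alon et al.~\cite{ARVX12} formalizes this.

\begin{definition}
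An \emph{LCA for spanners} receives an edge of $G$, probes $G$, reads a random tape shared by all queries, and answers {\rm YES} or {\rm NO}. It retains nothing between queries. For a fixed tape, the edges answered {\rm YES} form the subgraph that it \emph{constructs}. Its probe and time complexity are measured per query.
\end{definition}

This paper revisits the upper bounds of Arviv, Chung, Levi and Pyne~\cite{ACLP23}, with the aim of making their proofs simple.

\subsection{Our Results}

We obtain the following spanners, each with high probability.
\begin{enumerate}
\item Stretch $3$ and $\tO(n^{3/2})$ edges, with $\tO(n^{1/2})$ probes and time (Theorem~\ref{thm:3}).
\item Stretch $5$ and $\tO(n^{4/3})$ edges, with $\tO(n^{2/3})$ probes and time (Theorem~\ref{thm:5}).
\item Stretch $O(k^2)$ and $\tO(n^{1+1/k})$ edges, with $O(n^{2/3-(5/3-\alpha)/k}\Delta^2)$ neighbor probes and time, for any constant $\alpha>0$ (Theorem~\ref{thm:main}).
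\end{enumerate}
The first two items are the first two results of~\cite{ACLP23}. The third implies their other two, which are the bound $O(n^{2/3}\Delta^2)$ with neighbor probes and the bound $O(n^{2/3-(1.5-\alpha)/k}\Delta^2)$ with adjacency probes as well. The only external result we use is a standard tail bound.

\subsection{Algorithm for constructing \texorpdfstring{$3$}{3}-spanners and \texorpdfstring{$5$}{5}-spanners}

We arrange directed edges in sequences called tours. An edge is kept if it leads to a neighbor of some random center and none of the next $n^{1-1/r}$ edges of its tour leads to a neighbor of that center. Letting a vertex have several centers is an idea of Parter et al.~\cite{PRVY19}, and matching the number of centers to the degree is an idea of~\cite{ACLP23}.

When the tours are the adjacency lists, this is a mild variant of the $3$-spanner of~\cite{ACLP23}. The gain is that the same rule and the same analysis give stretch $5$, once we splice together pieces of the lists of vertices with a common neighbor. The representatives, the two kinds of clusters and the second connection rule of~\cite{PRVY19,ACLP23} are no longer needed.

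\subsection{Algorithm for constructing \texorpdfstring{$O(k^2)$}{O(k2)}-spanners}

We retain the outline of Lenzen and Levi~\cite{LL18}: form cells of small radius, split them into small clusters, mark a few cells, and route through the marked cells. As in~\cite{ACLP23}, each cluster consults a single marked cluster. We replace the three most technical parts of the earlier proofs.

\begin{itemize}
\item \emph{Cells.} In~\cite{LL18,PRVY19,ACLP23}, vertices that are far from all centers are handled by simulating a separate distributed algorithm. We form all cells at once by random shifts~\cite{MPX13,MPVX15}, in the capped geometric form of~\cite{FGV21}. We set the cap so low that a search can stop after expanding $\tO(n^{1/3})$ vertices.
\item \emph{Clusters.} In~\cite{ACLP23}, cells are split using subtree sizes, auxiliary binary trees and special vertices. We cut the Euler tour of each cell at random places.
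\item \emph{Stretch.} The earlier proofs reveal random ranks adaptively in order to bound the length of a chain of detours. We give each directed edge one of $3k+1$ levels, and every step of the chain raises the level.
\end{itemize}

\subsection{Algorithm for graph decomposition}

To lower the probe complexity further, \cite{ACLP23} develop an edge coloring whose color classes can be listed without scanning whole adjacency lists. We neither use nor reprove that tool. We split the vertices into $R$ random groups and treat each pair of groups separately. This divides both the degree and the number of vertices by about $R$, and so saves a factor of $R^{5/3}$ in probes at the price of a factor of $R$ in size.

\subsection{The number of random bits}

We describe the algorithms with independent coins. The coins form $O(\log n)$ families, and every probabilistic step applies Fact~\ref{fact:tail} to variables that each depend on the coins of a single element. That fact needs only $\Theta(\log n)$-wise independence. Generating each family from its own $O(\log^2 n)$-bit seed therefore reduces the tape to $O(\log^3 n)$ bits. The subgraphs in Section~\ref{sec:decomp} may share these seeds, since we only take a union bound over them.

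\subsection{Related work}

Local algorithms for sparse spanning subgraphs were introduced by Levi, Ron and Rubinfeld~\cite{LRR20}. The exponent $2/3$ first appears in~\cite{LL18}. Parter et al.~\cite{PRVY19} obtained stretch $O(k^2)$ with $\tO(n^{2/3}\Delta^4)$ probes, and stretch $2r-1$ with $\tO(n^{1-1/(2r)})$ probes for $r\in\{2,3\}$. Their ranks consist of $O(k)$ random blocks, which play a role similar to our levels. Later work treats oracles with preprocessing~\cite{BF23} and spanning trees of expanders~\cite{PW26}. We know of no proof of the bounds of~\cite{ACLP23} other than the original one.

Several of our ingredients are standard elsewhere. Euler tours of trees, and the random splitting of lists, are basic tools of parallel algorithms (see~\cite{TV85} for the former). Claim~\ref{clm:records} is the argument by which Thorup and Zwick~\cite{TZ05} bound the size of a bunch. Splitting a graph according to pairs of vertex groups is used for minimum spanning trees in~\cite{KSV10}.

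\section{Preliminaries}

The graph $G=(V,E)$ is simple and undirected, $V=[n]$, and all degrees are at most $\Delta$. The algorithm knows $n$ and $\Delta$, and we assume that $n$ is large. The probes are those of~\cite{PRVY19,ACLP23}:
\begin{itemize}
\item a \textbf{degree probe} returns $\deg(v)$;
\item a \textbf{neighbor probe} returns the $i$-th entry of the adjacency list of $v$, if there is one;
\item an \textbf{adjacency probe} returns the position of $u$ in the list of $v$, if it appears there.
\end{itemize}
The query $\allnbr(v)$ reads the whole list of $v$ using at most $\Delta+1$ neighbor probes. Time is measured on a word RAM with random access to the tape.

Each edge $\{u,v\}$ gives two \emph{darts}, $(u,v)$ and $(v,u)$, each the \emph{reverse} of the other. The dart $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$, and it \emph{enters} every set that contains $v$. We view the list of $u$ as a sequence of darts with tail $u$. The \emph{least} dart of a set is the lexicographically smallest one. To \emph{keep} a dart is to put its edge in the spanner $H$.

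``With high probability'' (w.h.p.) means with probability at least $1-n^{-c}$ for any constant $c$ fixed in advance, on which hidden constants may depend. We take union bounds over polynomially many events without comment. Since $|E|\le n^2$, a size bound that holds w.h.p.\ also holds in expectation. Suppose that a bound on probes and time holds w.h.p.\ for all queries. It can then be enforced in the worst case by answering YES whenever it is exceeded. This only adds edges, and w.h.p.\ it adds none.

\begin{fact}\label{fact:tail}
Let $X$ be a sum of independent random variables with values in $[0,1]$, and let $\mu=\mathbb{E}[X]$. Then w.h.p.\ $|X-\mu|\le \mu/2+O(\log n)$. In particular, if each element of a fixed sequence of polynomial length is sampled independently with probability $p$, then w.h.p.\ every interval with no sampled element has length $O(p^{-1}\log n)$.
\end{fact}

This is the Chernoff bound. For $t$-wise independent variables, with $t\ge4$ even, one has $\Pr[|X-\mu|\ge a]\le 8((t\mu+t^2)/a^2)^{t/2}$~\cite{BR94}. Taking $a=\mu/2+4t$ and $t=\Theta(\log n)$ gives the same conclusion.

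\section{LCA for constructing \texorpdfstring{$3$}{3}-spanners}\label{sec:3}

\begin{theorem}\label{thm:3}
There is an LCA with probe and time complexity $\tO(n^{1/2})$ that w.h.p.\ constructs a $3$-spanner with $\tO(n^{3/2})$ edges.
\end{theorem}

We present the argument for both $r=2$ and $r=3$, so that the next section can reuse it. Let $h\eqdef\lceil n^{1/r}\rceil$ and $W\eqdef h^{r-1}$, so that $n\le hW$. The \emph{scales} are $D=2h,4h,8h,\ldots$, up to the first value that is at least $n$. For a scale $D$, let $V_D$ be the set of vertices of degree at most $D$, and call a dart \emph{inner} if both its endpoints lie in $V_D$.

\begin{definition}\label{def:tours}
A \emph{tour system} for scale $D$ consists of a set $F$ of $\tO(nh)$ edges and of disjoint sequences of darts, called \emph{tours}, with the following properties.
\begin{enumerate}
\item[(a)] There are $O(nD/W)$ tours, of total length $O(nD)$.
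\item[(b)] Every inner dart lies on a tour or has its edge in $F$.
\item[(c)] Any two tails on the same tour are at distance at most $2r-4$ in $(V,F)$.
\item[(d)] With $O(W)$ probes and time one can test whether an edge is in $F$. At the same cost one can test whether an inner dart lies on a tour and, if so, list the next $W$ darts (fewer if the tour ends).
\end{enumerate}
\end{definition}

For each scale, draw a set $T$ of \emph{centers} by taking $\Theta((n/D)\log n)$ independent uniform samples from $V$, with a large enough constant. By Fact~\ref{fact:tail}, w.h.p.\ every vertex of $V_D$ is adjacent to $O(\log n)$ centers, and to at least one if its degree exceeds $D/2$. A dart \emph{points to} $t\in T$ if it is inner and its head is adjacent to $t$.

\begin{algorithm}[ht]
\caption{A $(2r-1)$-spanner from tour systems}\label{alg:tours}
Keep every edge whose endpoints both have degree at most $h$. Then, for each scale $D$:
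\begin{enumerate}
\item Keep $F$ and all edges between $V_D$ and $T$.
\item\label{step:window} For each $t\in T$, keep every dart on a tour that points to $t$, unless one of the next $W$ darts of that tour also points to $t$.
\end{enumerate}
\end{algorithm}

\begin{claim}\label{clm:tours}
Given a tour system for every scale, w.h.p.\ Algorithm~\ref{alg:tours} yields a $(2r-1)$-spanner with $\tO(nh)$ edges, and each query can be answered with $\tO(W)$ probes and time.
\end{claim}

\begin{proof}
\emph{Stretch.} Let $\{v,u\}$ be an edge that is not kept, with $\deg(v)\le\deg(u)$. Take the scale with $D/2<\deg(u)\le D$. The dart $(v,u)$ is inner, lies on a tour by~(b), and points to some center $t$. The last dart $(v',u')$ of this tour that points to $t$ is kept, and so are $\{u',t\}$ and $\{t,u\}$. By~(c), $d_H(v,u)\le(2r-4)+3=2r-1$.

\emph{Size.} Outside Step~\ref{step:window} we keep $\tO(nh)$ edges. In that step, a fixed center accounts for at most $m/W+1$ darts of a tour of length $m$. By~(a), the step keeps $|T|\cdot O(nD/W)=\tO(n^2/W)=\tO(nh)$ darts per scale.

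\emph{Probes and time.} We examine both darts of the query edge at each of the $O(\log n)$ scales. The centers adjacent to an endpoint are found with $|T|=\tO(n/h)=\tO(W)$ adjacency probes. An inner dart points to $O(\log n)$ centers. We list the next $W$ darts by~(d), and test each of them against each of these centers with $O(1)$ probes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Whenever $D\ge W$, the lists of the vertices of $V_D$ form a tour system with $F=\emptyset$. Indeed, there are at most $n\le nD/W$ lists, each has length at most $D$ and a single tail, and an adjacency probe locates a dart in its list. For $r=2$ we have $W=h$, so this covers all scales.
\end{proof}

\section{LCA for constructing \texorpdfstring{$5$}{5}-spanners}

\begin{theorem}\label{thm:5}
There is an LCA with probe and time complexity $\tO(n^{2/3})$ that w.h.p.\ constructs a $5$-spanner with $\tO(n^{4/3})$ edges.
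\end{theorem}

\begin{proof}
Let $r=3$, so that $W=h^2$. By Section~\ref{sec:3}, it remains to give a tour system for each scale with $h<D<h^2$.

Make each vertex of $V_D$ an \emph{anchor} independently with probability $1/h$. For $v\in V_D$, cut the list of $v$ just before every dart $(v,s)$ whose head $s$ is an anchor, and let $I(v,s)$ be the piece that begins with $(v,s)$. For a neighbor $v\notin V_D$ of an anchor $s$, let $I(v,s)$ consist of the dart $(v,s)$ alone. The tour of an anchor $s$ is the concatenation of the pieces $I(v,s)$, where $v$ runs through the list of $s$. The set $F$ consists of all edges incident to anchors, together with the edges of the inner darts that belong to no piece $I(v,s)$.

W.h.p.\ there are $O(n/h)$ anchors, and each list has $O(h\log n)$ inner darts before its first anchor (or in total, if it has no anchor). Hence $|F|=O(nD/h)+\tO(nh)=\tO(nh)$. The number of tours is $O(n/h)\le O(nD/W)$. Their total length is at most $2nD$, because every dart on a tour has an endpoint in $V_D$. This proves~(a). Property~(b) holds by the choice of $F$, and~(c) holds because $F$ joins $s$ to every tail on its tour.

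For~(d), reading the list of the tail of an inner dart takes $O(D)\le O(W)$ probes and reveals its piece $I(v,s)$, if there is one. This also decides membership in $F$. An adjacency probe locates $v$ in the list of $s$, and from then on each step along the tour costs $O(1)$ probes. When a piece ends, we read the next neighbor $v'$ of $s$ and locate $(v',s)$ in the list of $v'$ by an adjacency probe.
\end{proof}

\section{LCA for constructing \texorpdfstring{$O(k^2)$}{O(k2)}-spanners}\label{sec:k}

We first allow polylogarithmic factors in the probe complexity. They are removed in Section~\ref{sec:decomp}.

\begin{theorem}\label{thm:base}
For every integer $k\ge1$ there is an LCA that constructs an $O(k^2)$-spanner, which w.h.p.\ has $\tO(n^{1+1/k})$ edges. It accesses the graph only through $\tO(n^{2/3}\Delta)$ $\allnbr$ queries and runs in time $\tO(n^{2/3}\Delta^2)$. The hidden factors do not depend on $k$.
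\end{theorem}

We may assume that $k\le\lceil\log_2 n\rceil$, since at that value the size bound is already $\tO(n)$. Let $q\eqdef n^{1/(3k)}$. To draw a \emph{level with cap $K$}, toss $K$ coins that each succeed with probability $1/q$, and count the successes before the first failure. The level equals $K$ with probability $q^{-K}$. Independently, each vertex $v$ draws a level $\ell(v)$ with cap $k$, and each dart draws a level with cap $3k$. Thus a vertex reaches its cap with probability $n^{-1/3}$, and a dart with probability $1/n$.

\begin{claim}\label{clm:records}
Fix a sequence of at most $n^2$ elements that draw independent levels with cap $K\le 3k$. Call an element a \emph{record} if no earlier element has a higher level. W.h.p., there are $\tO(q)$ records of level less than $K$.
\end{claim}

\begin{proof}
Fix $j<K$ and condition on the first $j$ coins of every element. In the subsequence of elements of level at least $j$, each has level above $j$ independently with probability $1/q$. The records of level $j$ lie in a prefix of this subsequence that has no such element. By Fact~\ref{fact:tail} there are $O(q\log n)$ of them. Now sum over $j$.
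\end{proof}

\subsection{The Underlying Partition}

\subparagraph*{Cells.}
Let $\delta(v,s)\eqdef d_G(v,s)+s/(n+1)$, where the second term breaks ties. The \emph{center} $c(v)$ of $v$ is the unique vertex $s$ that minimizes
\[
\delta(v,s)-2\ell(s).
\]
The vertices with a given center form a \emph{cell}. The cell is \emph{major} if its center has level $k$, and \emph{minor} otherwise. If $v\ne c(v)$, the \emph{parent} of $v$ is its smallest neighbor that is closer to $c(v)$. The edges from vertices to their parents are the \emph{tree edges}.

\begin{claim}\label{clm:cells}
The tree edges form a spanning tree of diameter at most $4k$ in each cell. W.h.p., every vertex has neighbors in only $\tO(q)$ minor cells.
\end{claim}

\begin{proof}
Moving from $v$ to its parent decreases $\delta(\cdot,c(v))$ by $1$, and decreases every other $\delta(\cdot,s)$ by at most $1$. So the parent has the same center. Comparing $c(v)$ with the candidate $s=v$ gives $d_G(v,c(v))\le 2k$. This proves the first statement.

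Fix $v$ and order its connected component by $\delta(v,\cdot)$. Let $s=c(u)$ for a neighbor $u$ of $v$. If $\ell(s')>\ell(s)$, then $\delta(u,s)+2<\delta(u,s')$ by the choice of $s$, and hence $\delta(v,s)<\delta(v,s')$. So $s$ is a record, and Claim~\ref{clm:records} applies.
\end{proof}

\subparagraph*{Clusters.}
Regard each list as cyclic. To obtain the \emph{successor} of a dart, first reverse it if its edge is a tree edge, and then advance to the next dart with the same tail. This defines a permutation of the darts.

The darts whose tails lie in a given cell form a single cycle of this permutation, the \emph{tour} of the cell. To see this, start with no tree edges, so that the cycles are the lists, and add the tree edges one at a time. Adding $\{u,v\}$ exchanges the successors of $(u,v)$ and $(v,u)$. These darts lie on different cycles, because the tree edges form a forest, so the two cycles merge.

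Make each dart a \emph{breakpoint} independently with probability $1/(n^{1/3}\Delta)$. Cut the tour of each major cell just before each of its breakpoints. The resulting sets of darts are the \emph{clusters}; a tour with no breakpoint is a single cluster. For a cluster $A$, let $\calN(A)$ be the set of major cells entered by darts of $A$. This set may include the cell of $A$ itself.

\subsection{The Edge Set}

Draw a set $P$ by taking $\Theta(n^{1/3}\log n)$ independent uniform samples from $V$, with a large enough constant. Each major cell that is disjoint from $P$ is \emph{marked} independently with probability $n^{-1/3}$, using a coin of its center. The clusters of a marked cell are also called marked. The only purpose of $P$ is to prevent very large cells from being marked.

Suppose that some dart of a cluster $B$ enters a marked cell. The \emph{hub} of $B$ is the cluster $C$ that contains the reverse of the least such dart. Then $C$ is marked, and the cell of $B$ belongs to $\calN(C)$. For clusters $A$ and $C$, let
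\[
Q(A,C)\eqdef\{e\in A : e \text{ enters a cell of } \calN(C)\}.
\]

\begin{algorithm}[ht]
\caption{An $O(k^2)$-spanner}\label{alg:k}
\begin{enumerate}
\item\label{r:tree} Keep all tree edges.
\item\label{r:minor} For each vertex $v$ and each minor cell containing a neighbor of $v$, keep the least dart from $v$ into that cell.
\item\label{r:direct} For each cluster $B$ and each $X\in\calN(B)$: if $X$ is marked or $B$ has no hub, keep the least dart of $B$ that enters $X$.
\item\label{r:level} Let $e$ be a dart of a cluster $A$ whose reverse lies in a cluster with hub $C$, so that $e\in Q(A,C)$. Keep $e$ unless some dart of $Q(A,C)$ has a higher level.
\end{enumerate}
\end{algorithm}

\subsection{Sparsity}

\begin{claim}\label{clm:counts}
The following hold w.h.p.
\begin{enumerate}
\item[(a)] There are $O(n^{2/3})$ clusters, each with $\tO(n^{1/3}\Delta)$ darts.
\item[(b)] There are $\tO(n^{1/3})$ marked cells and $\tO(n^{1/3})$ marked clusters.
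\item[(c)] Every cluster $B$ with no hub has $|\calN(B)|=\tO(n^{1/3})$.
\end{enumerate}
\end{claim}

\begin{proof}
We expose the vertex levels, then the breakpoints and $P$, and then the marks, applying Fact~\ref{fact:tail} at each stage.

(a) There are $O(n^{2/3})$ vertices of level $k$, and hence $O(n^{2/3})$ major cells. There are at most $n\Delta$ darts, and hence $O(n^{2/3})$ breakpoints. An interval of a tour with no breakpoint has length $O(n^{1/3}\Delta\log n)$.

(b) The expected numbers of marked cells and of marked clusters are $O(n^{1/3})$, and for the cells Fact~\ref{fact:tail} applies directly. Every cell with more than $n^{2/3}$ vertices meets $P$. Every other cell has at most $n^{2/3}\Delta$ darts on its tour, and so has $O(n^{1/3})$ clusters. The number of marked clusters is therefore a sum of independent terms, one per cell, each of size $O(n^{1/3})$. After rescaling, Fact~\ref{fact:tail} bounds it by $O(n^{1/3}\log n)$.

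(c) At most $|P|$ cells of $\calN(B)$ meet $P$. The others are marked independently with probability $n^{-1/3}$. If none of them is marked, there are $O(n^{1/3}\log n)$ of them.
\end{proof}

\begin{claim}\label{clm:size}
W.h.p., Algorithm~\ref{alg:k} keeps $\tO(nq)\le\tO(n^{1+1/k})$ edges.
\end{claim}

\begin{proof}
Steps~\ref{r:tree} and~\ref{r:minor} keep $\tO(nq)$ edges by Claim~\ref{clm:cells}. By Claim~\ref{clm:counts}, Step~\ref{r:direct} keeps $\tO(n^{1/3})$ darts in each of $O(n^{2/3})$ clusters.

A dart kept in Step~\ref{r:level} has maximum level in a set $Q(A,C)$ with $C$ marked, so it is a record when that set is ordered lexicographically. There are $\tO(n)$ such sets, and they do not depend on the levels of the darts. By Claim~\ref{clm:records}, each contributes $\tO(q)$ darts of level below $3k$. Finally, w.h.p.\ only $O(n)$ darts of the whole graph have level $3k$.
\end{proof}

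\subsection{Stretch}

\begin{claim}\label{clm:stretch}
For every outcome of the coins, Algorithm~\ref{alg:k} yields an $O(k^2)$-spanner.
\end{claim}

\begin{proof}
By Steps~\ref{r:tree} and~\ref{r:minor}, an edge with an endpoint in a minor cell has stretch at most $4k+1$. Let $e=(u,v)$ be a dart with both endpoints in major cells, and let its level be $3k-i$. We show by induction on $i$ that
\[
d_H(u,v)\le (8k+1)+i(16k+2).
\]
Let $A$ and $B$ be the clusters of $e$ and of its reverse. If $B$ has no hub, then Step~\ref{r:direct} keeps a dart from the cell of $v$ into the cell of $u$, so $d_H(u,v)\le 8k+1$.

Otherwise, let $C$ be the hub of $B$. If $e$ is kept we are done. If not, some dart $(u',v')\in Q(A,C)$ has a higher level, and in particular $i>0$. Both $u'$ and $v'$ lie in major cells. The vertices $u$ and $u'$ share a cell, so $d_H(u,u')\le4k$.

The cells of $v$ and $v'$ both belong to $\calN(C)$. Every $X\in\calN(C)$ has a dart into the marked cell of $C$, namely the reverse of a dart of $C$, and so Step~\ref{r:direct} keeps some dart from $X$ into that cell. We can thus walk from $v'$ to $v$ through three cells, which gives $d_H(v',v)\le 12k+2$. The induction hypothesis for $(u',v')$ completes the proof.
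\end{proof}

\subsection{The local implementation}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
By Claims~\ref{clm:size} and~\ref{clm:stretch}, it remains to run Algorithm~\ref{alg:k} on the two darts of a query edge. To \emph{locate} a vertex is to find its center and its parent.

\subparagraph*{Locating a vertex.}
Run a BFS from $v$ until it has completed a layer containing a vertex of level $k$, or has exhausted the component. No vertex of a later layer can be $c(v)$, since it is farther away and its level is at most $k$. So the search has seen $c(v)$ and all shortest paths to it. The vertices whose lists were read form a prefix, in the order given by $\delta(v,\cdot)$, with no vertex of level $k$. By Fact~\ref{fact:tail}, w.h.p.\ locating any vertex takes $\tO(n^{1/3})$ $\allnbr$ queries and $\tO(n^{1/3}\Delta)$ time.

\subparagraph*{Listing a cluster.}
Locating the endpoints of an edge tells us whether it is a tree edge. Hence a step along a tour, forwards or backwards, requires locating two vertices and reading $O(1)$ lists. We list the cluster $A$ of a dart by walking in both directions until we meet breakpoints or close the cycle. We then locate all the heads to obtain $\calN(A)$. By Claim~\ref{clm:counts}(a), this locates $\tO(n^{1/3}\Delta)$ vertices.

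\subparagraph*{Answering a query.}
For Steps~\ref{r:tree} and~\ref{r:minor} we locate the two endpoints and their neighbors. We also locate the vertices of $P$, after which we can tell from its center whether a cell is marked. For Steps~\ref{r:direct} and~\ref{r:level} we list at most four clusters: those of the two darts, and their hubs. In total we locate $\tO(n^{1/3}\Delta)$ vertices, which gives the stated bounds.
\end{proof}

\section{Graph Decomposition Via Vertex Groups}\label{sec:decomp}

\begin{theorem}\label{thm:main}
Fix a constant $\alpha>0$. For every integer $k\ge1$ there is an LCA that constructs an $O(k^2)$-spanner, which has $\tO(n^{1+1/k})$ edges w.h.p.\ and in expectation. It accesses the graph only through $O(n^{2/3-(5/3-\alpha)/k}\Delta)$ $\allnbr$ queries, and its probe and time complexity are $O(n^{2/3-(5/3-\alpha)/k}\Delta^2)$.\footnote{As usual, a time bound smaller than $1$ is read as $O(1)$.}
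\end{theorem}

\begin{proof}
Assume that $\alpha\le1$. Let $k'\eqdef\lceil 2k/\alpha\rceil$ and $R\eqdef\lceil n^{1/k-1/k'}\log^b n\rceil$, where $b$ is a large constant. If $k=1$ or $\Delta\le R\log n$, then $G$ itself has $\tO(n^{1+1/k})$ edges, and we always answer YES. So assume that $k\ge2$ and $\Delta>R\log n$.

\subparagraph*{The decomposition.}
Write the vertices in order in an array with $\lceil n/R\rceil$ rows and $R$ columns, padding with isolated vertices. Rotate each row by an independent uniform amount. For $i\le j$, let $G_{ij}$ be the graph on columns $i$ and $j$ whose edges are the edges of $G$ with one endpoint in column $i$ and the other in column $j$. These graphs partition $E$.

The number of neighbors of a fixed vertex in a fixed column is a sum of independent indicators, one per row, with mean at most $\Delta/R$. So w.h.p.\ every $G_{ij}$ has maximum degree $O(\Delta/R)$. It has $\Theta(n/R)$ vertices, which we number row by row. Translating between these numbers and the original names takes constant time. An $\allnbr$ query to $G_{ij}$ is answered in time $O(\Delta)$ by filtering the answer to one $\allnbr$ query to $G$.

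\subparagraph*{The spanner.}
Given an edge, we run the LCA of Theorem~\ref{thm:base}, with parameter $k'$, on the graph $G_{ij}$ that contains it. Every edge then has stretch $O(k'^2)=O(k^2)$. Since $n/R\ge n^{1/3}$, w.h.p.\ the guarantees of that theorem hold for all the graphs $G_{ij}$ at once. The total number of edges is
\[
R^2\cdot\tO\big((n/R)\,n^{1/k'}\big)=\tO\big(R\,n^{1+1/k'}\big)=\tO(n^{1+1/k}).
\]
The number of $\allnbr$ queries is
\[
\tO\big((n/R)^{2/3}\cdot\Delta/R\big)=\tO\big(n^{2/3}\Delta\,R^{-5/3}\big),
\]
and the number of probes and the time are $\tO(n^{2/3}\Delta^2R^{-5/3})$. The logarithmic factors hidden in these last two bounds do not depend on $b$, so the factor $\log^b n$ in $R$ cancels them when $b$ is large. Finally, $\frac53\left(\frac1k-\frac1{k'}\right)\ge\frac{5/3-\alpha}{k}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARVX12} N.~Alon, R.~Rubinfeld, S.~Vardi, and N.~Xie. Space-efficient local computation algorithms. In \emph{SODA}, 2012.

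\bibitem{ACLP23} R.~Arviv, L.~Chung, R.~Levi, and E.~Pyne. Improved local computation algorithms for constructing spanners. In \emph{APPROX/RANDOM}, LIPIcs 275, pages 42:1--42:23, 2023. arXiv:2105.04847.

\bibitem{BR94} M.~Bellare and J.~Rompel. Randomness-efficient oblivious sampling. In \emph{FOCS}, 1994.

\bibitem{BF23} G.~Bodwin and H.~Fleischmann. Spanning adjacency oracles in sublinear time. arXiv:2308.13890, 2023.

\bibitem{FGV21} S.~Forster, M.~Gr\"osbacher, and T.~de~Vos. An improved random shift algorithm for spanners and low diameter decompositions. In \emph{OPODIS}, 2021. arXiv:2111.08975.

\bibitem{KSV10} H.~Karloff, S.~Suri, and S.~Vassilvitskii. A model of computation for MapReduce. In \emph{SODA}, 2010.

\bibitem{LL18} C.~Lenzen and R.~Levi. A centralized local algorithm for the sparse spanning graph problem. In \emph{ICALP}, 2018. arXiv:1703.05418.

\bibitem{LRR20} R.~Levi, D.~Ron, and R.~Rubinfeld. Local algorithms for sparse spanning graphs. \emph{Algorithmica}, 82, 2020. arXiv:1402.3609.

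\bibitem{MPVX15} G.~L. Miller, R.~Peng, A.~Vladu, and S.~C. Xu. Improved parallel algorithms for spanners and hopsets. In \emph{SPAA}, 2015. arXiv:1309.3545.

\bibitem{MPX13} G.~L. Miller, R.~Peng, and S.~C. Xu. Parallel graph decompositions using random shifts. In \emph{SPAA}, 2013.

\bibitem{PRVY19} M.~Parter, R.~Rubinfeld, A.~Vakilian, and A.~Yodpinyanee. Local computation algorithms for spanners. In \emph{ITCS}, pages 58:1--58:21, 2019. arXiv:1902.08266.

\bibitem{PW26} P.~Peng and Y.~Wang. Local computation algorithms for (minimum) spanning trees on expander graphs. arXiv:2602.07394, 2026.

\bibitem{RTVX11} R.~Rubinfeld, G.~Tamir, S.~Vardi, and N.~Xie. Fast local computation algorithms. In \emph{ICS}, 2011.

\bibitem{TV85} R.~E. Tarjan and U.~Vishkin. An efficient parallel biconnectivity algorithm. \emph{SIAM Journal on Computing}, 14(4), 1985.

\bibitem{TZ05} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{Journal of the ACM}, 52(1), 2005.

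\end{thebibliography}

\end{document}
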